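\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[The supercritical Lane-Emden Neumann system]{A short construction of sign-changing solutions to the slightly supercritical Lane-Emden Neumann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Peng proved that the system
\[
-\Delta u_1=|u_2|^{p_\eps-1}u_2,\quad -\Delta u_2=|u_1|^{q_\eps-1}u_1\quad\text{in }\Omega,\qquad
\partial_\nu u_1=\partial_\nu u_2=0\quad\text{on }\partial\Omega,
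\]
in the unit ball of $\R^n$, $n\ge4$, has solutions concentrating at two antipodal boundary points when $(p_\eps,q_\eps)$ is slightly above the critical hyperbola. We give a short proof which needs no Lyapunov-Schmidt reduction and no energy expansion. The concentration scale $\delta$ is prescribed and $\eps$ is an unknown. One application of the implicit function theorem then yields a curve of exact solutions, and a Pohozaev identity determines the limit of $\eps/\delta$. The same argument covers $p>\frac n{n-2}$, $p=\frac n{n-2}$ and $p<\frac n{n-2}$, in a larger range than the original one.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the pure Neumann problem
\begin{equation}\label{eq1}
\begin{cases}
-\Delta u_1=|u_2|^{p_\eps-1}u_2 &\text{in }\Omega,\\
-\Delta u_2=|u_1|^{q_\eps-1}u_1 &\text{in }\Omega,\\
\partial_\nu u_1=\partial_\nu u_2=0 &\text{on }\partial\Omega.
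\end{cases}
\end{equation}
Here $\Omega=B_1(0)\subset\R^n$, $n\ge4$, and $\nu$ is the outer unit normal. The exponents are $p_\eps=p+\alpha\eps$ and $q_\eps=q+\beta\eps$, where $\alpha,\beta>0$ and $(p,q)$ lies on the critical hyperbola
\begin{equation}\label{pq}
\frac1{p+1}+\frac1{q+1}=\frac{n-2}n.
\end{equation}
Integration of the equations shows that both components of a nontrivial solution change sign.

Least energy solutions of the pure Neumann system were found below the hyperbola in \cite{ST} and on it in \cite{PScT}. Above it, the first result concerns the single equation: Pistoia, Salda\~na and Tavares \cite{PSaT} built odd solutions made of two opposite bubbles at antipodal points of $\partial\Omega$. Guo and Peng \cite{GP} extended this to \eqref{eq1}. Boundary bubbling in the presence of a linear term is studied in \cite{DMP,RW} for equations and in \cite{GL,PS} for systems. To our knowledge, the existing constructions all rely on a Lyapunov-Schmidt reduction. Our purpose is to prove the theorem of \cite{GP} without one.

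\medskip
The statement involves the limit problem
\begin{equation}\label{eqUV}
-\Delta U=V^p,\qquad -\Delta V=U^q\qquad\text{in }\R^n.
\end{equation}
It has a positive ground state \cite{Lions}, which is radial and decreasing after a translation \cite{ALT} and unique up to scaling \cite{HV,Wang}. Let $(U,V)$ be the radial ground state with $U(0)=1$. The bubbles are
\[
U_{\xi,\delta}(x)=\delta^{-s}U\Big(\frac{x-\xi}\delta\Big),\qquad
V_{\xi,\delta}(x)=\delta^{-t}V\Big(\frac{x-\xi}\delta\Big),\qquad s=\frac n{q+1},\quad t=\frac n{p+1}.
\]

We keep the setting of \cite{GP}. For $h$ of mean zero, $Kh$ denotes the solution of mean zero of $-\Delta w=h$ in $\Omega$, $\partial_\nu w=0$ on $\partial\Omega$. With $e_n=(0,\dots,0,1)$, the projected bubbles are
\[
PW_{1,\delta}=K\big(V_{e_n,\delta}^p-V_{-e_n,\delta}^p\big),\qquad
PW_{2,\delta}=K\big(U_{e_n,\delta}^q-U_{-e_n,\delta}^q\big).
\]
The space $H_\eps$ consists of the pairs in $(W^{2,\frac{p+1}p}\cap L^{q_\eps+1})(\Omega)\times(W^{2,\frac{q+1}q}\cap L^{p_\eps+1})(\Omega)$ which are odd in $x_n$ and even in $x_1,\dots,x_{n-1}$. We put
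\[
\|(\phi_1,\phi_2)\|_\eps=\|\Delta\phi_1\|_{L^{\frac{p+1}p}(\Omega)}+\|\Delta\phi_2\|_{L^{\frac{q+1}q}(\Omega)}
+\|\phi_1\|_{L^{q_\eps+1}(\Omega)}+\|\phi_2\|_{L^{p_\eps+1}(\Omega)}.
\]
Our standing hypothesis is

\medskip
\noindent{\bf (H)}\quad $n\ge4$, $(p,q)$ satisfies \eqref{pq}, and $\max\{1,\frac3{n-2}\}<p\le q$.

\begin{Thm}\label{th1}
Under {\bf (H)} there is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$, problem \eqref{eq1} has a classical solution $(u_{1,\eps},u_{2,\eps})\in H_\eps$ with
\[
u_{i,\eps}=PW_{i,\delta_\eps}+\phi_{i,\eps},\qquad i=1,2,
\]
where $(\phi_{1,\eps},\phi_{2,\eps})\in H_\eps$ and, as $\eps\to0$,
\[
\|(\phi_{1,\eps},\phi_{2,\eps})\|_\eps\to0,\qquad \frac{\delta_\eps}\eps\to d_*:=\frac{\kappa\mathcal A}{\mathcal B}>0.
\]
The constants are
\begin{equation}\label{const}
\kappa=\frac{n\alpha}{(p+1)^2}+\frac{n\beta}{(q+1)^2},\qquad
\mathcal A=\frac12\int_{\R^n}U^{q+1},\qquad
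\mathcal B=\frac{2|\mathbb S^{n-2}|}{n+1}\int_0^\infty r^nU'(r)V'(r)\,dr.
\end{equation}
\end{Thm}

\begin{Rem}
Theorem \ref{th1} contains the main theorem of \cite{GP}. That theorem assumes $p_n<p<\frac{n+2}{n-2}$ and $p\ne\frac n{n-2}$, where $p_n$ is the larger root of $2(n-2)X^2-(2n+1)X+3$. This polynomial is negative at $X=1$ and at $X=\frac3{n-2}$, so {\bf (H)} follows. For $n\ge5$, {\bf (H)} allows every pair on the hyperbola with $1<p\le q$.
\end{Rem}

\begin{Rem}
The proof runs as follows. After a blow-up by $1/\delta$ at $e_n$, the problem at $\delta=0$ is \eqref{eqUV} in a half-space. Within the symmetry class, its linearization has a one-dimensional kernel, due to scaling, and a one-dimensional cokernel. Fixing the value of the first component at the origin removes the kernel. {\bf Taking $\eps$ as an unknown fills the cokernel.} So the implicit function theorem gives exact solutions with $\eps=\eps(\delta)$, and it only remains to show that $\eps(\delta)/\delta$ has a positive limit. The Pohozaev identity does this using convergence to $(U,V)$ alone, with no rate. Hence we need no boundary correctors, no expansion of $PW_{i,\delta}$, no projected linear theory and no reduced energy.

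The individual tools are known. The odd two-bubble configuration comes from \cite{PSaT,GP}. Solving for a parameter under a transversality condition is the device of Crandall and Rabinowitz \cite{CR}. Weighted uniform norms for supercritical bubbling appear in \cite{DFM}. Pohozaev identities give blow-up rates in \cite{BP,Han,Guerra} and replace the reduced energy in \cite{PWY}. Besides standard linear theory, we quote only the decay and the nondegeneracy of $(U,V)$, which are also inputs of \cite{GP}. No result proved in \cite{GP} is used.
\end{Rem}

Section 2 places the rescaled problems in fixed function spaces. Section 3 constructs the curve of solutions. Section 4 relates $\eps$ to $\delta$ and concludes the proof. The appendix contains two elementary lemmas, on the Green function of the ball and on power nonlinearities.

\section{Bubbles and Green operators}

We write $y=(y',y_n)$, $\bar y=(y',-y_n)$, $\la y\ra=1+|y|$ and $\R^n_+=\{y_n>0\}$. Constants $C$ do not depend on $\delta$.

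\subsection{Two known facts on the bubbles}

\begin{Lem}[{\cite[Theorem 2]{HV}}]\label{lemdecay}
Let $\gamma=\min\{n-2,(n-2)p-2\}$. Then $V\le C\la y\ra^{2-n}$, and $U\le C_a\la y\ra^{-a}$ for every $a<\gamma$.
\end{Lem}

Differentiation of the bubbles in $\delta$ shows that $(Z_1,Z_2)=(y\cdot\nabla U+sU,\ y\cdot\nabla V+tV)$ solves
\begin{equation}\label{lin}
-\Delta\Psi=pV^{p-1}\Phi,\qquad -\Delta\Phi=qU^{q-1}\Psi\qquad\text{in }\R^n.
\end{equation}

\begin{Lem}[{\cite[Theorem 1 and Corollary 3]{FKP}}]\label{lemnondeg}
Every solution of \eqref{lin} which tends to zero at infinity is a linear combination of $(Z_1,Z_2)$ and $(\partial_lU,\partial_lV)$, $l=1,\dots,n$.
\end{Lem}

\subsection{The weighted spaces}

For $m>0$, let $Y_m$ be the Banach space of continuous functions on $\overline{\R^n_+}$ which depend only on $(|y'|,y_n)$ and satisfy $\|w\|_m:=\sup\la y\ra^m|w(y)|<\infty$.

By {\bf (H)} we have $\gamma>1$. Also $q\gamma>n$. Indeed, if $\gamma=n-2$ this follows from $q\ge\frac{n+2}{n-2}$, and otherwise \eqref{pq} gives $q\gamma=n+2p+2$. Fix $a<\gamma$ with $a>1$ and $qa>n$. Then fix $b<n-2$ so close to $n-2$ that $a+b>n-1$ and $pb>a+2$. We can now choose $\sigma$ and $\tau$ so that
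\begin{equation}\label{weights}
a+b>n-1,\qquad a+2<\sigma<\min\{n,pb\},\qquad b+2<\tau<n<qa.
\end{equation}
By Lemma \ref{lemdecay}, $(U,V)\in Y_a\times Y_b$ and $(V^p,U^q)\in Y_\sigma\times Y_\tau$.

\subsection{The rescaled Green operators}

Let $\Omega^+=\Omega\cap\{x_n>0\}$, and let $N$ be the Neumann function of the ball, given by \eqref{N}. Set $G(x,\xi)=N(x,\xi)-N(x,\bar\xi)$, which vanishes when $x_n=0$. By Lemma \ref{lemN},
\begin{equation}\label{rep}
Kh(x)=\int_{\Omega^+}G(x,\xi)h(\xi)\,d\xi\qquad\text{if $h\in C(\overline\Omega)$ is odd in $x_n$}.
\end{equation}
For $0<\delta\le1$, the substitution $x=e_n-\delta y$ turns $\Omega^+$ into
\[
D_\delta=\{y:\ \delta|y|^2<2y_n,\ \delta y_n<1\}.
\]
Its boundary consists of a flat part $T_\delta\subset\{y_n=1/\delta\}$ and a hemisphere $S_\delta$, which is the graph of
\[
\rho_\delta(y')=\frac{\delta|y'|^2}{1+\sqrt{1-\delta^2|y'|^2}},\qquad \delta|y'|\le1.
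\]
For $\delta=0$ these formulas give $D_0=\R^n_+$ and $\rho_0=0$. With $c_n=\frac1{(n-2)|\mathbb S^{n-1}|}$, define
\[
G_\delta(y,z)=\delta^{n-2}G(e_n-\delta y,e_n-\delta z),\qquad G_0(y,z)=c_n\big(|y-z|^{2-n}+|y-\bar z|^{2-n}\big).
\]

\begin{Lem}\label{lemker}
Let $2<m<n$ and $j\in\{0,1\}$. The map
\[
(\delta,y)\longmapsto\nabla_y^jG_\delta(y,\cdot)\,\la\cdot\ra^{-m}\,\mathbf 1_{D_\delta}
\]
is continuous from $\{0\le\delta\le1,\ y\in\overline{D_\delta}\}$ to $L^1(\R^n_+)$, and its norm is at most $C\la y\ra^{2-j-m}$.
\end{Lem}

\begin{proof}
For $x,\xi\in\overline{\Omega^+}$ we have $|x-\bar\xi|\ge|x-\xi|$. So \eqref{Nest} gives
\begin{equation}\label{Gest}
|\nabla^j_yG_\delta(y,z)|\le C|y-z|^{2-n-j},\qquad y,z\in\overline{D_\delta},
\end{equation}
and this clearly holds for $\delta=0$ too. The integral $\int_{\R^n}|y-z|^{2-n-j}\la z\ra^{-m}dz$ is bounded for $|y|\le1$. By homogeneity it is also at most $\int_{\R^n}|y-z|^{2-n-j}|z|^{-m}dz=C|y|^{2-j-m}$. This proves the norm bound.

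With $x=e_n-\delta y$ and $\xi=e_n-\delta z$, formulas \eqref{bracket} and \eqref{N} read
\begin{align*}
G_\delta(y,z)={}&c_n|y-z|^{2-n}+c_n\Big(|y-z|^2+(2y_n-\delta|y|^2)(2z_n-\delta|z|^2)\Big)^{\frac{2-n}2}\\
&+\delta^{n-2}\big(c_nR(x,\xi)-N(x,\bar\xi)\big).
\end{align*}
At $\delta=0$ the first line equals $G_0(y,z)$. By \eqref{Nest}, the $j$-th derivative in $y$ of the second line is
\[
O\big(\delta|y-z|^{3-n-j}\big)+O\big(\delta^{n-2+j}|x-\bar\xi|^{2-n-j}\big),
\]
and $|x-\bar\xi|\to2$ when $\delta\to0$ with $y,z$ bounded. Hence $\nabla_y^jG_\delta(y,z)$ is jointly continuous in $(\delta,y,z)$ for $y\ne z$, up to $\delta=0$.

Consequently, along a sequence $(\delta_k,y_k)\to(\delta,y)$ the functions in the statement converge almost everywhere. By \eqref{Gest} they are uniformly integrable on bounded sets and are $O(|z|^{2-n-m})$ at infinity. Vitali's theorem gives convergence in $L^1$.
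\end{proof}

To work in spaces independent of $\delta$, we extend the Green potentials to $\overline{\R^n_+}$. If $\delta|y'|\le1$ and $\delta y_n\le1$, put $\hat y=(y',\max\{y_n,\rho_\delta(y')\})\in\overline{D_\delta}$ and
\[
K_\delta f(y)=\int_{D_\delta}G_\delta(\hat y,z)f(z)\,dz.
\]
For all other $y$, put $K_\delta f(y)=0$. Note that $|\hat y|\ge|y|$, and that $\hat y=y$ on $\overline{D_\delta}$.

\begin{Prop}\label{propK}
Let $0<\ell<m-2$ and $m<n$. Then $K_\delta:Y_m\to Y_\ell$ is compact, and it depends continuously on $\delta\in[0,1]$ in the operator norm.
\end{Prop}

\begin{proof}
The axial symmetry is clearly preserved. Write
\[
\la y\ra^\ell K_\delta f(y)=\int_{\R^n_+} k_{\delta,y}(z)\,\la z\ra^mf(z)\,dz.
\]
If $\max\{\delta|y'|,\delta y_n\}=1$, then $\hat y\in\overline{T_\delta}$ and $G_\delta(\hat y,\cdot)=0$, so the two parts of the definition match. By Lemma \ref{lemker}, the map $(\delta,y)\mapsto k_{\delta,y}\in L^1$ is therefore continuous on $[0,1]\times\overline{\R^n_+}$. Its norm is at most $C\la y\ra^{\ell+2-m}$, which tends to zero at infinity. Hence it is uniformly continuous. This gives the norm continuity in $\delta$ and, by the Arzel\`a-Ascoli theorem, the compactness.
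\end{proof}

Lemma \ref{lemker} with $j=1$, together with Fubini's theorem along segments, shows that $K_\delta f\in C^1(\overline{D_\delta})$ for $f\in Y_m$, $2<m<n$, with
\begin{equation}\label{grad}
\nabla K_\delta f(y)=\int_{D_\delta}\nabla_yG_\delta(y,z)f(z)\,dz,\qquad
|\nabla K_\delta f(y)|\le C\|f\|_m\la y\ra^{1-m},\qquad y\in\overline{D_\delta}.
\end{equation}

Finally, $K_0f$ is the Newtonian potential of the even extension of $f$. So Liouville's theorem gives
\begin{equation}\label{intUV}
U=K_0(V^p),\qquad V=K_0(U^q).
\end{equation}
By \eqref{grad} and \eqref{weights} we get $(Z_1,Z_2)\in Y_a\times Y_b$, and then, in the same way,
\begin{equation}\label{intZ}
Z_1=K_0(pV^{p-1}Z_2),\qquad Z_2=K_0(qU^{q-1}Z_1).
\end{equation}
Since $\sigma+b>n$, Fubini's theorem yields
\begin{equation}\label{sym}
\int_{\R^n_+}fK_0g=\int_{\R^n_+}gK_0f,\qquad f\in Y_\sigma,\ g\in Y_\tau.
\end{equation}
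In particular, $\int_{\R^n_+}V^{p+1}=\int_{\R^n_+}U^{q+1}=\mathcal A$.

\section{Solving for the exponent}

This section establishes the following existence result. The sign of $\eps(\delta)$ is left open until Section 4.

\begin{Prop}\label{propcurve}
There are $\delta_0\in(0,1)$ and a continuous curve
\[
[0,\delta_0]\ni\delta\longmapsto(u_\delta,v_\delta,\eps(\delta))\in Y_a\times Y_b\times\R,
\]
starting at $(U,V,0)$, such that, with $\eps=\eps(\delta)$,
\begin{equation}\label{fixed}
u_\delta=K_\delta(|v_\delta|^{p_\eps-1}v_\delta),\qquad v_\delta=K_\delta(|u_\delta|^{q_\eps-1}u_\delta),\qquad u_\delta(0)=1.
\end{equation}
The right-hand sides $|v_\delta|^{p_\eps-1}v_\delta\in Y_\sigma$ and $|u_\delta|^{q_\eps-1}u_\delta\in Y_\tau$ are also continuous in $\delta$.
\end{Prop}

Let $\mathcal X=Y_a\times Y_b\times\R$. We take $|\eps|$ so small that $p_\eps,q_\eps>1$, $p_\eps b>\sigma$ and $q_\eps a>\tau$, and define
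\[
F(\delta;u,v,\eps)=\Big(u-K_\delta(|v|^{p_\eps-1}v),\ v-K_\delta(|u|^{q_\eps-1}u),\ u(0)-1\Big)\in\mathcal X.
\]
By Lemma \ref{lempower}, the two nonlinearities are $C^1$ maps into $Y_\sigma$ and $Y_\tau$. By Proposition \ref{propK}, $F$ and its derivative in $(u,v,\eps)$ are then jointly continuous, up to $\delta=0$. At $(0;U,V,0)$ this derivative is
\[
L(\Psi,\Phi,\eta)=\big(\Psi-K_0f,\ \Phi-K_0g,\ \Psi(0)\big),
\]
where
\[
f=pV^{p-1}\Phi+\eta\alpha V^p\log V\in Y_\sigma,\qquad g=qU^{q-1}\Psi+\eta\beta U^q\log U\in Y_\tau.
\]

\subsection{Invertibility of $L$}

\begin{Lem}\label{lemL}
$L$ is an isomorphism of $\mathcal X$.
\end{Lem}

\begin{proof}
By Proposition \ref{propK}, $L$ is a compact perturbation of the identity, so it suffices to prove injectivity. Let $L(\Psi,\Phi,\eta)=0$. All integrals below are over $\R^n_+$.

\smallskip
{\bf Step 1.} We show that $\eta=0$. By \eqref{intZ} and \eqref{sym},
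\[
\int fZ_2=\int qU^{q-1}Z_1\Psi,\qquad \int gZ_1=\int pV^{p-1}Z_2\Phi.
\]
When we add these identities, the terms in $\Psi$ and $\Phi$ cancel, leaving
\begin{equation}\label{trans}
\eta\Big(\alpha\int Z_2V^p\log V+\beta\int Z_1U^q\log U\Big)=0.
\end{equation}
Now
\[
Z_2V^p\log V=\frac{nV^{p+1}}{(p+1)^2}+\operatorname{div}\Big[\Big(\frac{V^{p+1}\log V}{p+1}-\frac{V^{p+1}}{(p+1)^2}\Big)y\Big].
\]
The field in brackets is tangent to $\partial\R^n_+$ and is $o(|y|^{1-n})$ at infinity. Hence $\int Z_2V^p\log V=\frac{n\mathcal A}{(p+1)^2}$. Likewise $\int Z_1U^q\log U=\frac{n\mathcal A}{(q+1)^2}$. So \eqref{trans} says that $\eta\kappa\mathcal A=0$.

\smallskip
{\bf Step 2.} Since $\eta=0$, the even extensions of $\Psi$ and $\Phi$ solve \eqref{lin} and tend to zero at infinity. They are even in every variable, so Lemma \ref{lemnondeg} gives $(\Psi,\Phi)=c(Z_1,Z_2)$. Then $0=\Psi(0)=cs$, and $c=0$.
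\end{proof}

\subsection{Proof of Proposition \ref{propcurve}}

By \eqref{intUV}, $F(0;U,V,0)=0$. In view of Lemma \ref{lemL}, we may apply the implicit function theorem to $F(|\delta|;\cdot)=0$, in the form which requires only continuity in the parameter \cite[Theorem 15.1]{Deimling}. This gives the curve. The last assertion follows from Lemma \ref{lempower}. \qed

\medskip
We now return to the ball. For $0<\delta\le\delta_0$ and $\eps=\eps(\delta)$, let
\[
s_\eps=\frac{2(p_\eps+1)}{p_\eps q_\eps-1}=s+O(\eps),\qquad t_\eps=\frac{2(q_\eps+1)}{p_\eps q_\eps-1}=t+O(\eps),
\]
so that $p_\eps t_\eps=s_\eps+2$ and $q_\eps s_\eps=t_\eps+2$. Define
\begin{equation}\label{back}
u_1(x)=\delta^{-s_\eps}u_\delta\Big(\frac{e_n-x}\delta\Big),\qquad u_2(x)=\delta^{-t_\eps}v_\delta\Big(\frac{e_n-x}\delta\Big),\qquad x\in\overline{\Omega^+}.
\end{equation}
These functions vanish on $\{x_n=0\}$, so their odd extensions are continuous on $\overline\Omega$. By \eqref{rep} and \eqref{fixed},
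\[
u_1=K(|u_2|^{p_\eps-1}u_2),\qquad u_2=K(|u_1|^{q_\eps-1}u_1).
\]
The $L^r$ and Schauder estimates for the Neumann problem give $u_1,u_2\in C^2(\overline\Omega)$. Thus $(u_1,u_2)$ is a classical solution of \eqref{eq1} with $\eps=\eps(\delta)$. It is odd in $x_n$ and radial in $x'$.

\section{The relation between $\eps$ and $\delta$}

\begin{Prop}\label{proprate}
We have $0<\mathcal B<\infty$, and $\eps(\delta)/\delta\to\mathcal B/(\kappa\mathcal A)$ as $\delta\to0^+$.
\end{Prop}

\subsection{The Pohozaev identity and its limit}

\begin{proof}[Proof of Proposition \ref{proprate}]
Write $(u,v,\eps)=(u_\delta,v_\delta,\eps(\delta))$. The pair $(u,v)\in C^2(\overline{D_\delta})^2$ solves the equations of \eqref{eq1} in $D_\delta$, with $\partial_\nu u=\partial_\nu v=0$ on $S_\delta$ and $u=v=0$ on $T_\delta$. Integration by parts and dominated convergence give
\[
E_\delta:=\int_{D_\delta}\nabla u\cdot\nabla v=\int_{D_\delta}|u|^{q_\eps+1}=\int_{D_\delta}|v|^{p_\eps+1}\longrightarrow\mathcal A.
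\]

{\bf Step 1.} We derive the Pohozaev identity for systems \cite{Mitidieri,Vorst} on $D_\delta$. Let
\[
Q_\delta=\nabla u\cdot\nabla v-\frac{|u|^{q_\eps+1}}{q_\eps+1}-\frac{|v|^{p_\eps+1}}{p_\eps+1},\qquad
J=(y\cdot\nabla u)\nabla v+(y\cdot\nabla v)\nabla u-Q_\delta\,y.
\]
The equations give
\[
\operatorname{div}J=(2-n)\nabla u\cdot\nabla v+\frac{n|u|^{q_\eps+1}}{q_\eps+1}+\frac{n|v|^{p_\eps+1}}{p_\eps+1}.
\]
On $S_\delta$ we have $\nu=\delta y-e_n$ and $y\cdot\nu=\frac\delta2|y|^2$, so $J\cdot\nu=-\frac\delta2|y|^2Q_\delta$. On $T_\delta$ we have $Q_\delta=\partial_nu\,\partial_nv$, so $J\cdot\nu=y_nQ_\delta=\delta y_n^2Q_\delta$. Therefore
\begin{equation}\label{poho}
\Big(n-2-\frac n{p_\eps+1}-\frac n{q_\eps+1}\Big)E_\delta
=\delta\Big(\frac12\int_{S_\delta}|y|^2Q_\delta-\int_{T_\delta}y_n^2Q_\delta\Big).
\end{equation}
By \eqref{pq}, the left-hand side equals $\eps\,(\kappa\mathcal A+o(1))$. It remains to show that the last bracket tends to $\mathcal B$, and that $0<\mathcal B<\infty$.

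\smallskip
{\bf Step 2.} We pass to the limit. By Proposition \ref{propcurve}, \eqref{grad} and \eqref{weights}, each of the three terms of $Q_\delta$ is bounded by $C\la y\ra^{-a-b-2}$ on $\overline{D_\delta}$, also for $\delta=0$. Moreover, \eqref{grad} and Lemma \ref{lemker} show that $Q_\delta(y_\delta)\to Q_0(y)$ whenever $y_\delta\in\overline{D_\delta}$ and $y_\delta\to y$.

On the part of $S_\delta$ where $\delta|y'|\le\frac12$, we use $y'$ as the variable. The area element $(1-\delta^2|y'|^2)^{-1/2}$ is at most $2$ and tends to $1$. The integrand is bounded by $C\la y'\ra^{-a-b}$, which is integrable on $\R^{n-1}$ because $a+b>n-1$. The rest of $\partial D_\delta$ has area $O(\delta^{1-n})$ and lies in $\{|y|\ge\frac1{2\delta}\}$, so it contributes $O(\delta^{a+b+1-n})=o(1)$. By dominated convergence, the bracket in \eqref{poho} tends to
\[
\frac12\int_{\R^{n-1}}|y'|^2Q_0(y',0)\,dy'=\frac{|\mathbb S^{n-2}|}2\int_0^\infty r^n\big(2U'V'-M\big)\,dr,
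\]
where $M=U'V'+\frac{U^{q+1}}{q+1}+\frac{V^{p+1}}{p+1}$. All these integrals converge absolutely.

\smallskip
{\bf Step 3.} We compute this limit. The radial form of \eqref{eqUV} gives $M'=-\frac{2(n-1)}rU'V'$. Also $r^{n+1}M=O(r^{n-1-a-b})\to0$ at infinity. Integrating by parts,
\[
\int_0^\infty r^nM\,dr=\frac{2(n-1)}{n+1}\int_0^\infty r^nU'V'\,dr.
\]
So the limit is exactly $\mathcal B$. It is positive because $U',V'<0$ for $r>0$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

By Proposition \ref{proprate}, after decreasing $\delta_0$ we have $\eps(\delta)\ge\delta/(2d_*)$ on $[0,\delta_0]$. Let $\eps_0=\eps(\delta_0)$. Since $\eps(\cdot)$ is continuous and $\eps(0)=0$, each $\eps\in(0,\eps_0)$ equals $\eps(\delta_\eps)$ for some $\delta_\eps\in(0,\delta_0)$. As $\eps\to0$ we have $\delta_\eps\le2d_*\eps\to0$, and hence $\delta_\eps/\eps\to d_*$.

Let $(u_1,u_2)$ be the solution \eqref{back} with $\delta=\delta_\eps$, and let $\phi_i=u_i-PW_{i,\delta}$. Both pairs belong to $C^2(\overline\Omega)^2$ and have the required symmetries, so they lie in $H_\eps$. We have $\phi_1=Kh$ for the odd function
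\[
h=|u_2|^{p_\eps-1}u_2-V_{e_n,\delta}^p+V_{-e_n,\delta}^p.
\]
For $y\in D_\delta$,
\[
\tilde h_\delta(y):=\delta^{s+2}h(e_n-\delta y)=\delta^{s-s_\eps}|v_\delta|^{p_\eps-1}v_\delta(y)-V^p(y)+V^p\Big(y-\frac{2e_n}\delta\Big).
\]
Here $\delta^{s-s_\eps}\to1$, since $\eps\log\delta\to0$. Also $|y-2e_n/\delta|\ge\max\{|y|,1/\delta\}$ on $D_\delta$. Hence $\tilde h_\delta\to0$ pointwise and $|\tilde h_\delta|\le C\la y\ra^{-\sigma}$.

By \eqref{weights}, both $(q+1)a$ and $(p+1)b$ exceed $a+b+2>n$. Thus $\sigma>s+2=\frac{np}{p+1}$ and $\tau>t+2=\frac{nq}{q+1}$. Dominated convergence now gives
\[
\int_\Omega|\Delta\phi_1|^{\frac{p+1}p}=2\int_{D_\delta}|\tilde h_\delta|^{\frac{p+1}p}\longrightarrow0.
\]
The kernel of $K$ on odd functions is bounded by $C|x-\xi|^{2-n}$. So $\|\phi_1\|_{L^\infty}\le C\|h\|_{L^\infty}\le C\delta^{-s-2}$, and $\|\phi_1\|_{L^{q+1}}\to0$ by the Hardy-Littlewood-Sobolev inequality. Using $\eps\log\delta\to0$ once more,
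\[
\int_\Omega|\phi_1|^{q_\eps+1}\le\big(C\delta^{-s-2}\big)^{\beta\eps}\int_\Omega|\phi_1|^{q+1}\longrightarrow0.
\]
The same lines apply to $\phi_2$, with $(U,u_\delta,q,p,t,\tau,\alpha)$ in place of $(V,v_\delta,p,q,s,\sigma,\beta)$. Hence $\|(\phi_1,\phi_2)\|_\eps\to0$. \qed

\appendix
\section{Two elementary lemmas}

The Neumann function of the ball is explicit; see for instance \cite{STT}. We verify the properties that we need. For $x,\xi\in\overline\Omega$ let
\begin{equation}\label{bracket}
[x,\xi]^2=1-2x\cdot\xi+|x|^2|\xi|^2=|x-\xi|^2+(1-|x|^2)(1-|\xi|^2),
\end{equation}
and set $\Gamma(x,\xi)=[x,\xi]^{2-n}$ and
\begin{equation}\label{N}
N(x,\xi)=c_n\big(|x-\xi|^{2-n}+\Gamma(x,\xi)+R(x,\xi)\big),\qquad
R(x,\xi)=(n-2)\int_0^1\frac{\Gamma(\lambda x,\xi)-1}\lambda\,d\lambda.
\end{equation}
The function $N$ is symmetric, and it is invariant under orthogonal maps acting on both variables.

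\begin{Lem}\label{lemN}
If $h\in C(\overline\Omega)$ is odd in $x_n$, then $Kh(x)=\int_\Omega N(x,\xi)h(\xi)\,d\xi$. For $j\in\{0,1\}$, the functions $\nabla_x^jR$ and $\nabla_x^jN$ are continuous on $\{x,\xi\in\overline\Omega:x\ne\xi\}$, and
\begin{equation}\label{Nest}
|\nabla_x^jR(x,\xi)|\le C|x-\xi|^{3-n-j},\qquad|\nabla^j_xN(x,\xi)|\le C|x-\xi|^{2-n-j}.
\end{equation}
\end{Lem}

\begin{proof}
For $\xi\ne0$ we have $[x,\xi]=\big||\xi|x-\xi/|\xi|\big|$. Hence $|\nabla_x\Gamma|\le(n-2)[x,\xi]^{1-n}$, and for $|\xi|<1$ both $\Gamma$ and $R$ are harmonic in $x$ near $\overline\Omega$. On $|x|=1$ we have $[x,\xi]=|x-\xi|$, and direct differentiation gives
\[
x\cdot\nabla_x\big(|x-\xi|^{2-n}+\Gamma\big)=-(n-2)\Gamma,\qquad x\cdot\nabla_xR=(n-2)(\Gamma-1).
\]
So $\partial_\nu N(\cdot,\xi)=-1/|\mathbb S^{n-1}|$. By Green's formula, $Kh$ and $\int_\Omega Nh$ differ by the mean of $Kh$ over $\partial\Omega$. This mean is zero because $Kh$ is odd.

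For $0\le\lambda\le1$ we have $[\lambda x,\xi]\ge1-\lambda$ and $[\lambda x,\xi]\ge|\lambda x-\xi|\ge|x-\xi|-(1-\lambda)$. Therefore
\[
3[\lambda x,\xi]\ge1-\lambda+|x-\xi|.
\]
The integrand defining $R$ is bounded for $\lambda\le\frac12$, because $\Gamma(0,\xi)=1$. Since $n\ge4$, it follows that
\[
|\nabla_x^jR|\le C\int_0^1(1-\lambda+|x-\xi|)^{2-n-j}\,d\lambda\le C|x-\xi|^{3-n-j}.
\]
The same bounds give the continuity, by dominated convergence. The estimate for $N$ follows from $[x,\xi]\ge|x-\xi|$ and $|x-\xi|\le2$.
\end{proof}

\begin{Lem}\label{lempower}
Let $\ell,m>0$ and $I=\{r>1:\ell r>m\}$. The map $(w,r)\mapsto|w|^{r-1}w$ is $C^1$ from $Y_\ell\times I$ to $Y_m$, and its derivative is computed pointwise.
\end{Lem}

\begin{proof}
With $\theta=\la y\ra^\ell w$ and $\mu=\la y\ra^{-1}\in(0,1]$, we have
\[
\la y\ra^m|w|^{r-1}w=\Theta(\theta,r,\mu):=\mu^{\ell r-m}|\theta|^{r-1}\theta.
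\]
The functions $\Theta$, $\partial_\theta\Theta=r\mu^{\ell r-m}|\theta|^{r-1}$ and $\partial_r\Theta=\Theta\,(\ell\log\mu+\log|\theta|)$ extend continuously to $\R\times I\times[0,1]$. They are thus uniformly continuous on compact subsets, and the claim follows from the mean value theorem.
\end{proof}

\end{document}
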